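\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tp}{\tilde{\pi}}

\begin{document}

\title{Quasi-Lie Bialgebroids and Generating Functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roytenberg's results on quasi-Lie bialgebroids, their twisting, and twisted Poisson manifolds. Evaluation on generating functions turns the structure equation into a functional equation for a single cubic map. The algebraic axioms are the Taylor coefficients of this equation, and twisting is a shift of its argument.
\end{abstract}

\maketitle

\section{Introduction.}

The aim of this note is to deduce the main results of Roytenberg's paper \cite{Roy} from one identity, whose proof takes a few lines. In that paper a \emph{proto-Lie bialgebroid} structure on dual vector bundles $(A,A^*)$ over $M$ is a cubic function $\Theta=\psi+\gamma+\mu+\phi$ on $T^*\Pi A$ obeying the \emph{structure equation} $\{\Theta,\Theta\}=0$. It is a \emph{quasi-Lie bialgebroid} when $\psi=0$. The results are spread over Sections 3, 4 and 6 of \cite{Roy} and are not numbered, so we gather them here. The notation is explained below.

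\begin{thm}\label{main}
\textup{(a)} Quasi-Lie bialgebroid structures on $(A,A^*)$ correspond bijectively to differential quasi-Gerstenhaber algebra structures on $\Gamma(\bigwedge A)$, and also to quasi-differential Gerstenhaber algebra structures on $\Gamma(\bigwedge A^*)$.

\textup{(b)} Let $\Theta$ be cubic and $\pi\in\Gamma(\bigwedge^2A)$. The twisted function $\Theta_\pi$, described by \eqref{twist}--\eqref{dual}, obeys the structure equation if and only if $\Theta$ does, and the two homological doubles are then isomorphic. If $\Theta$ is a quasi-Lie bialgebroid, then $\Theta_\pi$ is one exactly when
\begin{equation}\label{MC}
d_\gamma\pi+\tfrac12[\pi,\pi]_\mu=\wedge^3\tp\phi .
\end{equation}
The same holds with $A$ and $A^*$ interchanged.

\textup{(c)} Let $\mu$ be the standard Lie algebroid structure on $TM$, $\phi$ a closed $3$-form, $\pi$ a bivector field, and $\Theta=\mu+\phi$. Then $(\mu_\pi,\gamma_\pi,\phi)$ is a quasi-Lie bialgebroid structure on $(TM,T^*M)$ if and only if $\pi$ is a $\phi$-twisted Poisson structure, that is, $\frac12[\pi,\pi]=\wedge^3\tp\phi$.
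\end{thm}

Our identity concerns the map $Q(S)=-\psi+d_\gamma S+\frac12[S,S]_\mu+\frac16[S,S,S]$, defined on even multivectors $S$. For an odd constant $\epsilon$ it reads
\begin{equation}\label{key}
Q\bigl(S+\epsilon Q(S)\bigr)=Q(S)+\tfrac12\,\epsilon\,\{\Theta,\Theta\}|_S ,
\end{equation}
where $|_S$ replaces the momenta by minus the derivatives of $S$. Expanding in powers of $S$ leads to (a), and replacing $S$ by $\pi+S$ leads to (b).

When $M$ is a point, twisting goes back to Drinfeld \cite{Dr} and Kosmann-Schwarzbach \cite{KS1}. Twisted Poisson structures were studied by Klim\v{c}\'{\i}k and Strobl \cite{KlS} and by \v{S}evera and Weinstein \cite{SW}. In \cite{Roy}, and in the later account \cite{KS2}, twisting is a Hamiltonian flow, and the axioms are extracted from the five bihomogeneous components of the structure equation. The passage from $\Theta$ to an $L_\infty$-algebra is now usually quoted from Voronov's theorem on higher derived brackets \cite{V1}; for exact Courant algebroids there is also a proof by spinors \cite{GMS}. Antunes and Nunes da Costa \cite{AN} established the correspondence in both directions, allowing $\psi\neq0$, and its compatibility with twisting (see also \cite{Mo}).

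The work closest to ours is Voronov's. We take from \cite{V1} the encoding of brackets by $Q$ and the use of odd constants. The map $Q$ is the Hamilton--Jacobi vector field of \cite{V2}, and \eqref{key} is a form of \cite[Theorem 1]{V1}, as well as a case of the commutator formula for such fields in \cite{V2}. The evaluation $|_S$ is the twisted projection of Fr\'egier and Zambon \cite{FZ}, and twisting an $L_\infty$-algebra by a shift is standard \cite{Ge}. None of these results is assumed below.

Our contribution is a shorter argument. In \cite{V1} each Jacobiator is expanded binomially and regrouped by means of the Jacobi identity, separately in odd and even arity. We obtain all of them at once from the observation that $\Theta-\Theta|_S$ lies in an ideal closed under the bracket. Testing on linear $S$ then gives the converse implications. The tools are the Leibniz rule, Taylor's formula for polynomials and the symmetry of second derivatives. We never use the Jacobi identity for $\{\cdot,\cdot\}$, the five component equations, or a theorem on derived brackets. One step is not shortened: that a canonical transformation preserves $\{\Theta,\Theta\}=0$ is already immediate in \cite{Roy}. The saving lies in connecting this equation with the brackets and their axioms, before and after twisting.

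Section \ref{sec:def} fixes the definitions. In Section \ref{sec:gen} we prove \eqref{key} and part (a), in Section \ref{sec:twist} part (b), and in Section \ref{sec:ex} part (c). We do not discuss the gauge group or the spectral sequences also considered in \cite{Roy}.

\section{Cubic Hamiltonians and their brackets.}\label{sec:def}

Choose coordinates $x^i$ on $M$, a local frame $\theta_a$ of $A$ and the dual frame $\xi^a$. Repeated indices are summed. The algebra $\C$ of polynomial functions on $T^*\Pi A$ consists locally of polynomials in odd variables $\theta_a,\xi^a$ and even variables $p_i$, with coefficients smooth in $x$. These variables have bidegrees $(1,0)$, $(0,1)$ and $(1,1)$, and the sum of the two degrees is the \emph{weight}. Thus $\V=\C^{\cdot,0}$ is $\Gamma(\bigwedge A)$, and $\C^{0,\cdot}$ is $\Gamma(\bigwedge A^*)$.

The canonical bracket on $\C$ is even, graded skew-symmetric and a derivation in each argument. Write $z^I=(x^i,\theta_a)$ and $w_I=(p_i,\xi^a)$, and let $\partial_I$ be the left derivative in $z^I$. Locally $\C=\V[w]$, and the bracket is determined by
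\begin{equation}\label{can}
\{T,U\}=0,\qquad \{w_I,T\}=\partial_IT,\qquad \{w_I,w_J\}=0\qquad(T,U\in\V).
\end{equation}
These rules say that $p_i$ is conjugate to $x^i$ and that $\{\xi^a,\theta_b\}=\{\theta_b,\xi^a\}=\delta^a_b$. They are symmetric in $\theta$ and $\xi$, so each of our statements has a \emph{dual}, with the same proof, in which $A$ and $A^*$ change places.

A \emph{cubic} function is one of weight $3$. Its components $\psi,\gamma,\mu,\phi$ have bidegrees $(3,0)$, $(2,1)$, $(1,2)$, $(0,3)$, hence degrees $0,1,2,3$ in $w$. If $\Theta$ obeys the structure equation, its \emph{homological double} is the Poisson algebra $\C$ with the derivation $\{\Theta,\cdot\}$.

Let $F|_0$ denote the component of $F$ in $\V$, obtained by setting $w=0$. For any cubic $\Theta$, define operations on $\V$ by
\begin{equation}\label{lk}
l_k(T_1,\dots,T_k)=(-1)^{k+1}\{\cdots\{\{\Theta,T_1\},T_2\},\cdots,T_k\}|_0 .
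\end{equation}
By \eqref{can}, each $\{\cdot,T\}$ is a derivative in $w$ with coefficients independent of $w$, so these derivations graded commute. Hence $l_k$ is graded symmetric. It is a derivation in its last argument, and therefore in each. Only the part of $\Theta$ of degree $k$ in $w$ contributes to it. In the notation of \cite{Roy}, where $d_\gamma=\{\gamma,\cdot\}$ and $[T,U]_\mu=\{\{T,\mu\},U\}$,
\begin{gather*}
l_0=-\psi,\qquad l_1=d_\gamma,\qquad l_2(T,U)=(-1)^{|T|}[T,U]_\mu,\\
l_3(T,U,W)=(-1)^{|U|}[T,U,W].
\end{gather*}
The triple bracket is the multiderivation with $[X,Y,Z]=\phi(X,Y,Z)$ on sections of $A$. The dual operations are denoted by $d_\mu$ and $[\cdot,\cdot]_\gamma$, and the anchors by $\rho(X)f=[X,f]_\mu$ and $\rho_*(\alpha)f=[\alpha,f]_\gamma$.

By a \emph{system of brackets} on $\V$ we mean any sequence of graded symmetric multiderivations $l_k$ of degree $3-2k$, $k\ge0$. Those with $k>3$ vanish, because their values on functions and sections have negative degree. The \emph{Jacobiators} of a system are the graded symmetric maps
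\[
J_n(T_1,\dots,T_n)=\sum_{k=0}^n\sum_\sigma\pm\, l_{n-k+1}\bigl(l_k(T_{\sigma(1)},\dots,T_{\sigma(k)}),T_{\sigma(k+1)},\dots,T_{\sigma(n)}\bigr),
\]
where $\sigma$ runs over the $(k,n-k)$-shuffles and $\pm$ is the Koszul sign. The equations $J_n=0$ are the $L_\infty$ relations in symmetric form.

A \emph{differential quasi-Gerstenhaber algebra} is a system with $l_0=0$ and all $J_n=0$. A \emph{quasi-differential Gerstenhaber algebra} on $\Gamma(\bigwedge A^*)$ consists of a Gerstenhaber bracket, a degree $1$ derivation $d$ of both product and bracket, and a $3$-form $\phi$, with
\[
d^2+[\phi,\cdot]=0,\qquad d\phi=0 .
\]
This is the same as a system on $\Gamma(\bigwedge A^*)$ with $l_3=0$ and all $J_n=0$. Indeed, take $l_0=-\phi$, $l_1=d$ and $l_2(T,U)=(-1)^{|T|}[T,U]$. Then $J_0=-d\phi$ and $J_1=d^2+[\phi,\cdot]$, while $J_2=0$ is the derivation rule, $J_3=0$ is the Jacobi identity, and the higher $J_n$ vanish identically.

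\section{Generating functions and quasi-Gerstenhaber algebras.}\label{sec:gen}

From now on we allow as coefficients as many odd constants as we need. They have zero bracket with everything, and multilinear maps are extended to them by the sign rule. A \emph{generating function} is an even element $S$ of $\V$ with such coefficients. A graded symmetric multilinear map is determined by its values on $(S,\dots,S)$. To recover its value on $(T_1,\dots,T_k)$, put $S=\sum t_jS_j$, where $S_j=T_j$ for even $T_j$ and $S_j=\epsilon_jT_j$ for odd $T_j$, and take the coefficient of $t_1\cdots t_k$. We call this \emph{polarization}.

For $F\in\C$ put $F|_S=F(z,-\partial S)$. The derivation $\{\cdot,S\}$ kills $\V$ and sends $w_I$ to $\partial_IS$, so Taylor's formula for polynomials in $w$ reads
\begin{equation}\label{taylor}
F(z,w-\partial S)=\sum_k\frac{(-1)^k}{k!}\{\cdots\{F,\underbrace{S\},\cdots,S}_{k}\}.
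\end{equation}
In particular $F|_S$ does not depend on the chart. Setting $w=0$, with $F=\Theta$ and then with $F=\{\Theta,T\}$, we get
\begin{equation}\label{Q}
Q(S):=\sum_k\frac{l_k(S,\dots,S)}{k!}=-\Theta|_S,\qquad
\sum_k\frac{l_{k+1}(T,S,\dots,S)}{k!}=\{\Theta,T\}|_S .
\end{equation}

Evaluation loses no information. Near any point we may take $S=-c_ix^i+\epsilon_a\theta_a$, with arbitrary real $c_i$ and independent odd $\epsilon_a$. Then $F|_S$ is $F$ with $(p,\xi)$ replaced by $(c,\epsilon)$. Hence
\begin{equation}\label{faith}
F|_S=0\ \text{ for all }S\quad\Longrightarrow\quad F=0 .
\end{equation}

It follows that \emph{every system of brackets comes from exactly one cubic $\Theta$}. Indeed, in a chart a derivation $D$ of $\V$ equals $D(z^I)\partial_I$. So for any system, $Q(S)$ is a polynomial in the $\partial_IS$ with coefficients $\pm l_k(z^{I_1},\dots,z^{I_k})/k!$. Replacing $\partial_IS$ by $-w_I$ in $-Q(S)$ gives a local function $\Theta$ with $\Theta|_S=-Q(S)$. It is cubic, since $l_k$ has degree $3-2k$ and the weights of $z^I$ and $w_I$ add up to $2$. By \eqref{faith} it is unique, so the local functions glue. By \eqref{Q} and polarization, its brackets are the given ones.

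We come to the main step. Fix $S$. The kernel of $F\mapsto F|_S$ is locally the ideal generated by the elements $u_I=w_I+\partial_IS$. By \eqref{can},
\begin{equation}\label{comm}
\{u_I,u_J\}=\partial_I\partial_JS-(-1)^{|z^I||z^J|}\partial_J\partial_IS=0 ,
\end{equation}
so by the Leibniz rule this ideal is closed under the bracket. It contains the odd element $\Theta+Q(S)$, and $\{Q(S),Q(S)\}=0$ because $Q(S)$ lies in $\V$. Therefore
\[
0=\{\Theta+Q(S),\Theta+Q(S)\}|_S=\{\Theta,\Theta\}|_S+2\{\Theta,Q(S)\}|_S .
\]
By \eqref{Q} and the definition of $J_n$, this says
\begin{equation}\label{bianchi}
-\tfrac12\{\Theta,\Theta\}|_S=\sum_k\frac{l_{k+1}(Q(S),S,\dots,S)}{k!}=\sum_n\frac{J_n(S,\dots,S)}{n!}.
\end{equation}
Let $\epsilon$ be a new odd constant. Since $\epsilon^2=0$ and the $l_k$ are odd, the middle sum multiplied by $-\epsilon$ equals $Q(S+\epsilon Q(S))-Q(S)$. This proves \eqref{key}.

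Now apply \eqref{faith} to the left side of \eqref{bianchi}. On the right side, separate the homogeneous terms by scaling $S$, and polarize. We conclude that \emph{the following conditions on a cubic $\Theta$ are equivalent}:
\begin{enumerate}
\item[(i)] $\{\Theta,\Theta\}=0$;
\item[(ii)] $Q(S+\epsilon Q(S))=Q(S)$ for every generating function $S$;
\item[(iii)] $J_n=0$ for all $n$.
\end{enumerate}
The condition $\psi=0$ means $l_0=0$ for the system on $\Gamma(\bigwedge A)$, and $l_3=0$ for the dual system on $\Gamma(\bigwedge A^*)$. So the equivalence of (i) and (iii), together with its dual, proves Theorem \ref{main}(a).

\begin{rem}
The anchor, Jacobi and coherence relations listed in \cite[Section 3]{Roy} are the equations $J_3=0$ and $J_4=0$ evaluated on functions and sections of $A$.
\end{rem}

\section{Shifts and twisting.}\label{sec:twist}

For $\pi\in\Gamma(\bigwedge^2A)$ put $\Theta_\pi=\Theta(z,w-\partial\pi)$. By \eqref{taylor} this is the globally defined cubic function $(\exp\{\pi,\cdot\})\Theta$ of \cite{Roy}. Since $\Theta_\pi|_S=\Theta|_{\pi+S}$, the map associated with $\Theta_\pi$ is
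\[
Q_\pi(S)=Q(\pi+S).
\]
Condition (ii) for $Q_\pi$ at $S$ is condition (ii) for $Q$ at $\pi+S$. Hence $\Theta_\pi$ obeys the structure equation if and only if $\Theta$ does.

Expanding $Q(\pi+S)$ in powers of $S$ gives the twisted operations:
\begin{equation}\label{twist}
\begin{aligned}
\psi_\pi&=\psi-d_\gamma\pi-\tfrac12[\pi,\pi]_\mu-\tfrac16[\pi,\pi,\pi],\\
d_{\gamma_\pi}&=d_\gamma+[\pi,\cdot]_\mu+\tfrac12[\pi,\pi,\cdot],\\
[\cdot,\cdot]_{\mu_\pi}&=[\cdot,\cdot]_\mu+[\pi,\cdot,\cdot],\\
\phi_\pi&=\phi .
\end{aligned}
\end{equation}
Write $\pi=\frac12\pi^{ab}\theta_a\theta_b$ and $\tp\alpha=\pi(\alpha,\cdot)$. The substitution $w\mapsto w-\partial\pi$ is
\[
p_i\mapsto p_i-\tfrac12(\partial_i\pi^{ab})\theta_a\theta_b,\qquad \xi^b\mapsto\xi^b+\theta_a\pi^{ab}.
\]
Thus $-\frac16[\pi,\pi,\pi]=\phi|_\pi$ is the trivector $\wedge^3\tp\phi:=\phi(\tp\,\cdot,\tp\,\cdot,\tp\,\cdot)$. When $\psi=0$, the equation $\psi_\pi=0$ is therefore \eqref{MC}.

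The substitution is an automorphism of the algebra $\C$ fixing $\V$. By \eqref{comm} with $S=-\pi$, it preserves the relations \eqref{can}, and hence the bracket. So it carries $\{\Theta,\cdot\}$ to $\{\Theta_\pi,\cdot\}$ and identifies the doubles. The dual statements concern twisting by $\omega\in\Gamma(\bigwedge^2A^*)$. That twisting leaves $\psi$ unchanged, so it always preserves quasi-Lie bialgebroids on $(A,A^*)$.

It remains to write the twisted structure in tensor form. Evaluating $d_\mu$ and $[\cdot,\cdot]_\gamma$ on coordinates shows that
\[
\mu=\xi^a\rho(\theta_a)^ip_i+\theta_a\,d_\mu\xi^a,\qquad
\gamma=\theta_a\,\rho_*(\xi^a)^ip_i-\tfrac12\theta_a\theta_b[\xi^a,\xi^b]_\gamma .
\]
On forms the substitution acts as $\exp(\theta_a\iota^a)$, where $\iota^a$ is contraction with $\tp\xi^a$. Collecting the terms of degrees $2$ and $1$ in $w$, we find
\begin{equation}\label{ham}
\begin{aligned}
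\mu_\pi&=\mu+\theta_a\,\iota^a\phi,\\
\gamma_\pi&=\gamma+\theta_a\,\rho(\tp\xi^a)^ip_i
-\tfrac12\theta_a\theta_b\bigl(d_\mu\pi^{ab}+\iota^ad_\mu\xi^b-\iota^bd_\mu\xi^a+\iota^a\iota^b\phi\bigr).
\end{aligned}
\end{equation}
The terms containing $\phi$ are denoted by $\tp\phi$ and $\wedge^2\tp\phi$ in \cite{Roy}. Compare \eqref{ham} with the preceding display. The twisted anchors are $\rho$ and $\rho_*+\rho\tp$, and for $\alpha,\beta\in\Gamma(A^*)$ and $X,Y\in\Gamma(A)$,
\begin{equation}\label{dual}
\begin{aligned}
d_{\mu_\pi}f&=d_\mu f,\qquad d_{\mu_\pi}\alpha=d_\mu\alpha+\iota_{\tp\alpha}\phi,\\
[X,Y]_{\mu_\pi}&=[X,Y]_\mu+\tp\bigl(\phi(X,Y,\cdot)\bigr),\\
[\alpha,\beta]_{\gamma_\pi}&=[\alpha,\beta]_\gamma+\iota_{\tp\alpha}d_\mu\beta-\iota_{\tp\beta}d_\mu\alpha+d_\mu(\pi(\alpha,\beta))+\iota_{\tp\alpha}\iota_{\tp\beta}\phi .
\end{aligned}
\end{equation}
The comparison gives these formulas on frame elements. They extend to all sections because both sides obey the same Leibniz rule. This completes the proof of Theorem \ref{main}(b).

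\section{Examples.}\label{sec:ex}

Let $A=TM$, with $\xi^i=dx^i$, and let $\mu=\xi^ip_i$. Then $d_\mu$ is the de Rham differential $d$, the bracket $[\cdot,\cdot]_\mu$ is the Schouten bracket, and $\{\mu,\mu\}=0$.

\subsection{Bivector fields without an integrability condition.}

Twist $\Theta=\mu$ by any $\pi$. By \eqref{twist}, $\phi_\pi=0$ and $\psi_\pi=-\frac12[\pi,\pi]$. So $\Theta_\pi$ is a quasi-Lie bialgebroid structure on $(T^*M,TM)$, and $\psi_\pi$ vanishes exactly when $\pi$ is Poisson.

\subsection{Twisted Poisson structures.}

Let $\Theta=\mu+\phi$ with $\phi$ closed. Then $\{\Theta,\Theta\}=2\,d\phi=0$, so $\Theta_\pi$ obeys the structure equation, and
\[
\psi_\pi=-\tfrac12[\pi,\pi]+\wedge^3\tp\phi .
\]
If $\pi$ is $\phi$-twisted Poisson, then $\psi_\pi=0$ and $(\mu_\pi,\gamma_\pi,\phi)$ is a quasi-Lie bialgebroid.

Conversely, suppose that $\mu_\pi+\gamma_\pi+\phi$ obeys the structure equation. Its system of brackets differs from that of $\Theta_\pi$ only in $l_0$, and both systems satisfy $J_1=0$. Subtracting these two equations gives $[f,\psi_\pi]_{\mu_\pi}=0$ for every function $f$. Up to sign, this bracket is $\{d_{\mu_\pi}f,\psi_\pi\}=\iota_{df}\psi_\pi$. Hence $\psi_\pi=0$, which proves Theorem \ref{main}(c).

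For a twisted Poisson structure, part (a) and \eqref{dual} now show that $T^*M$ is a Lie algebroid with anchor $\tp$ and bracket
\[
[\alpha,\beta]_{\gamma_\pi}=\mathcal{L}_{\tp\alpha}\beta-\mathcal{L}_{\tp\beta}\alpha-d(\pi(\alpha,\beta))+\iota_{\tp\alpha}\iota_{\tp\beta}\phi .
\]
Up to sign conventions, this is the algebroid of \cite{SW}. The operator $d_{\mu_\pi}$ is a derivation of its Gerstenhaber bracket, with $d_{\mu_\pi}^2=-[\phi,\cdot]_{\gamma_\pi}$ and $d_{\mu_\pi}\phi=0$. Finally, $\pi+\delta$ is again $\phi$-twisted Poisson exactly when $Q_\pi(\delta)=0$, which is the Maurer--Cartan equation of the brackets \eqref{twist}.

\end{document}
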